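\documentclass{llncs}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\set}[2]{\{#1\,|\,#2\}}
\newcommand{\tuple}[1]{\left<{#1}\right>}
\newcommand{\run}[2]{\xrightarrow{#1/#2}}
\newcommand{\ldiv}{\backslash}

\begin{document}

\title{A Short Proof of the Power Set Bound for Bimachines Based on Witness Words}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Gerdjikov, Mihov and Schulz showed that a functional transducer with state set $Q$ and
outputs in an mge monoid has an equivalent bimachine whose left and right automata have at
most $2^{|Q|}$ states each. Their proof uses the squared transducer to obtain equalizers
that are most general for all input prefixes at once. We give a proof that does without
this uniformity. We fix one witness word for each state of the left automaton and take
least common multiples of the outputs produced on that word. The theorem then follows from
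a single telescoping identity. The argument covers all mge monoids, is effective whenever
the monoid is, and needs no separate treatment of $\varepsilon$-transitions.
\end{abstract}

\section{Introduction}

A bimachine \cite{Sch61,Eil74} computes a rational function by means of two deterministic
automata that read the input in opposite directions. Rational functions are usually
specified by non-deterministic transducers, so one wants to know how large these two
automata must be in terms of the number $|Q|$ of transducer states.

The constructions in \cite{RS97,GMS17} select one successful path and copy its outputs,
which can cost a factorial number of states. Gerdjikov, Mihov and Schulz \cite{GMS18}
discovered that the two ordinary power set automata suffice, provided that the bimachine
keeps up with all successful paths simultaneously. This gives $2^{|Q|}$ states on each
side, and an exponential bound is unavoidable \cite{Ger18}. Their theorem holds for outputs
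in any monoid with most general equalizers (mge monoid), for instance a free monoid, a
group, or a Cartesian product of these. For the proof they attach an equalizer to pairs of
states of the transducer, show that it is most general for every input leading to the pair,
and accumulate these equalizers over sets of states.

We prove the same theorem with a different invariant. It describes the output that
\emph{remains} to be written, and it is defined from one arbitrarily chosen \emph{witness
word} for the current left state. The prefix actually read does not occur in it. Hence
nothing has to be proved about all prefixes leading to a state, and the squared transducer,
its valuation and the accumulation of equalizers all drop out. What is left is one
elementary lemma on monoids and one short proposition. No result from the literature is
used in the proof.

Section~\ref{SecPrelim} fixes notation, and Section~\ref{SecLcm} contains the lemma on
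monoids. The theorem is stated and proved in Section~\ref{SecConstruction}.
Section~\ref{SecComparison} relates the argument to earlier ones and says which ideas come
from them. Section~\ref{SecConclusion} concludes.

\section{Formal Preliminaries}\label{SecPrelim}

Throughout, $\Sigma$ is a finite alphabet, $\varepsilon$ is the empty word, and
${\cal M}=\tuple{M,\circ,e}$ is a monoid whose product is written as juxtaposition.

\begin{definition}
A \emph{transducer} ${\cal T}=\tuple{\Sigma^*\times{\cal M},Q,I,F,\Delta}$ has a finite set
$Q$ of states, sets $I,F\subseteq Q$ of initial and final states, and a finite set
$\Delta\subseteq Q\times((\Sigma\cup\{\varepsilon\})\times M)\times Q$ of transitions.
We write $p\run{w}{m}q$ if there is a path from $p$ to $q$, possibly empty, whose inputs
concatenate to $w$ and whose outputs multiply to $m$. The transducer is \emph{functional}
if for each $w$ there is at most one $m$ such that $p\run{w}{m}q$ for some $p\in I$ and
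$q\in F$. When it exists, this $m$ is denoted $O_{\cal T}(w)$.
\end{definition}

\begin{definition}
A \emph{bimachine} ${\cal B}=\tuple{{\cal M},{\cal A}_L,{\cal A}_R,\psi}$ consists of two
deterministic automata over $\Sigma$, with state sets $Q_L$ and $Q_R$, and a partial
function $\psi:Q_L\times\Sigma\times Q_R\to M$. For $w=a_1\dots a_n$ let $L_i$ be the state
of ${\cal A}_L$ after reading $a_1\dots a_i$, and let $R_i$ be the state of ${\cal A}_R$
after reading $a_n\dots a_{i+1}$. Then
$$O_{\cal B}(w)=\psi(L_0,a_1,R_1)\,\psi(L_1,a_2,R_2)\cdots\psi(L_{n-1},a_n,R_n),$$
and this value is defined iff all factors are. In particular $O_{\cal B}(\varepsilon)=e$.
\end{definition}

\section{Least common multiples in mge monoids}\label{SecLcm}

\begin{definition}[\cite{GMS18}]
An \emph{equalizer} of $\tuple{m,n}\in M^2$ is a pair $\tuple{x,y}$ with $mx=ny$. An
equalizer $\tuple{x_0,y_0}$ is \emph{most general} (an \emph{mge}) if every equalizer of
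$\tuple{m,n}$ has the form $\tuple{x_0d,y_0d}$ with $d\in M$. We call ${\cal M}$ an
\emph{mge monoid} if it has right cancellation ($xd=yd$ implies $x=y$) and every pair that
has an equalizer has an mge.
\end{definition}

Following \cite{GMS18}, an mge monoid is \emph{effective} if its elements are coded by a
recursive set, equality and the existence of equalizers are decidable, and products, mge's
of pairs and inverses of invertible elements are computable.

We say that $m$ \emph{divides} $n$, or that $n$ is a \emph{multiple} of $m$, if $n\in mM$.
An element $g$ is a \emph{least common multiple} (lcm) of $X\subseteq M$ if
$\bigcap_{x\in X}xM=gM$. Thus $g$ is a common multiple of $X$ that divides every common
multiple of $X$. It need not be unique. The first part of the next lemma, with its proof,
is taken from \cite[Lemma~2]{GMS18}.

\begin{lemma}\label{LemLcm}
In an mge monoid
\begin{enumerate}
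\item left cancellation holds, i.e., $mx=my$ implies $x=y$;
\item every finite non-empty set that has a common multiple has an lcm.
\end{enumerate}
\end{lemma}
\begin{proof}
1. The pair $\tuple{m,m}$ has the equalizer $\tuple{e,e}$. So it has an mge
$\tuple{x_0,y_0}$, and $x_0d=e=y_0d$ for some $d$. Right cancellation gives $x_0=y_0$.
Hence the two components of every equalizer of $\tuple{m,m}$ are equal.

2. If $mM\cap nM\neq\emptyset$, then $\tuple{m,n}$ has an mge $\tuple{x_0,y_0}$. The common
multiples of $m$ and $n$ are exactly the elements $mx_0d=ny_0d$, so $mM\cap nM=mx_0M$. The
claim follows by induction on the size of the set.\qed
\end{proof}

If $m$ divides $n$, we write $m\ldiv n$ for the unique $x$ with $mx=n$.

\section{Bimachine construction based on witness words}\label{SecConstruction}

The following statement comprises Theorems~1 and~2 of \cite{GMS18}. The assumption on the
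empty word is made there as well. It is necessary, since every bimachine maps $\varepsilon$
to $e$.

\begin{theorem}\label{ThMain}
Let ${\cal T}=\tuple{\Sigma^*\times{\cal M},Q,I,F,\Delta}$ be a functional transducer, with
or without $\varepsilon$-transitions, where ${\cal M}$ is an mge monoid and
$O_{\cal T}(\varepsilon)=e$. Then $O_{\cal T}=O_{\cal B}$ for a bimachine ${\cal B}$ whose
left and right automata have at most $2^{|Q|}$ states each. If ${\cal M}$ is effective,
then ${\cal B}$ can be computed from ${\cal T}$.
\end{theorem}

For the rest of this section we fix such a transducer and put $f=O_{\cal T}$.

\subsection{High-level description}

Think of the outputs as strings, and let the bimachine stand between the parts $u$ and $v$
of its input. All it knows about $u$ is the set $L$ of transducer states reached. So it may
as well behave as if $u$ were a fixed word $u_L$ leading to $L$. After reading $u_L$, the
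successful paths for $u_Lv$ have written various prefixes of $f(u_Lv)$. Remove the longest
of them from $f(u_Lv)$ and call what is left the remainder. This is what the bimachine will
write while it reads $v$.

At the beginning of the input the remainder is the whole translation, and at the end it is
empty. So only one thing needs checking: reading a letter removes from the remainder a
prefix that is determined by the letter and the states of the two automata. In a general
mge monoid an lcm takes the place of the longest prefix.

\subsection{Formal construction}

\noindent{\bf Step 1 (the automata).}
For $P\subseteq Q$ and $a\in\Sigma$ let
$$Pa=\set{q}{\exists p\in P\ \exists m: p\run{a}{m}q},\qquad
  aP=\set{p}{\exists q\in P\ \exists m: p\run{a}{m}q}.$$
Extend this to words by $P\varepsilon=\varepsilon P=P$, $P(ua)=(Pu)a$ and $(av)P=a(vP)$.
The left automaton has the states $Iu$ ($u\in\Sigma^*$), the start state $I$ and the
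transitions $L\mapsto La$. The right automaton has the states $vF$ ($v\in\Sigma^*$), the
start state $F$ and the transitions $R\mapsto aR$. Each has at most $2^{|Q|}$ states.

Every state in $Iu$ is reached from $I$ by a path with input $u$, and from every state in
$vF$ a path with input $v$ leads to $F$. Conversely, a path with non-empty input can be cut
into paths that read one letter each. So for $w\neq\varepsilon$ the value $f(w)$ is defined
iff $I\cap wF\neq\emptyset$.

A \emph{move} for $\tuple{L,a,R}$ is a path $p\run{a}{m}q$ with $p\in L$ and $q\in R$. It
may contain $\varepsilon$-transitions. By the definition of $La$ and $aR$, the moves for
$\tuple{L,a,R}$ satisfy
\begin{equation}\label{EqMoves}
\{\text{sources of moves}\}=L\cap aR,\qquad \{\text{targets of moves}\}=La\cap R.
\end{equation}
In particular, one of these sets is empty iff the other is.

\medskip
\noindent{\bf Step 2 (witnesses).}
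For each left state $L$ fix a word $u_L$ with $Iu_L=L$. For each $p\in L$ fix a path from
$I$ to $p$ with input $u_L$, and let $x_L(p)$ be its output. For $L=I$ take the empty word
and empty paths, so that $x_I(p)=e$. Since ${\cal T}$ is functional,
\begin{equation}\label{EqFun}
x_L(p)\,y=f(u_Lv)\qquad\text{whenever } p\in L,\ p'\in F \text{ and } p\run{v}{y}p'.
\end{equation}

\noindent{\bf Step 3 (least common multiples).}
Let $L$ be a left state and $R=vF$ a right state with $L\cap R\neq\emptyset$. By
(\ref{EqFun}), the set $\set{x_L(p)}{p\in L\cap R}$ has the common multiple $f(u_Lv)$. So
by Lemma~\ref{LemLcm} we can fix, once for each such pair $\tuple{L,R}$,
$$g(L,R)=\text{an lcm of }\set{x_L(p)}{p\in L\cap R}.$$
If this set has only one element, we take that element.

\medskip
\noindent{\bf Step 4 (the output function).}
If $L\cap aR=\emptyset$, leave $\psi(L,a,R)$ undefined. Otherwise pick any move
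$p\run{a}{m}q$ for $\tuple{L,a,R}$ and put
\begin{equation}\label{EqPsi}
k=x_{La}(q)\ldiv g(La,R),\qquad \psi(L,a,R)=g(L,aR)\ldiv\bigl(x_L(p)\,m\,k\bigr).
\end{equation}
The first quotient exists because $q\in La\cap R$. The existence of the second is part of
Proposition~\ref{PropStep} below.

\subsection{Correctness}

Let $L$ be a left state and $v$ a word with $L\cap vF\neq\emptyset$. The lcm $g(L,vF)$
divides the common multiple $f(u_Lv)$ of Step~3. We define the \emph{remainder} $r(L,v)$ by
$$f(u_Lv)=g(L,vF)\;r(L,v).$$

\begin{proposition}\label{PropStep}
Let $L$ be a left state, $a\in\Sigma$, $v\in\Sigma^*$ and $R=vF$. If
$L\cap aR\neq\emptyset$, then the quotient defining $\psi(L,a,R)$ exists, and
$$r(L,av)=\psi(L,a,R)\;r(La,v).$$
\end{proposition}
\begin{proof}
By (\ref{EqMoves}) the remainder $t=r(La,v)$ is defined. Consider an arbitrary move
$p\run{a}{m}q$ for $\tuple{L,a,R}$, with $k$ as in (\ref{EqPsi}). Since $q\in vF$, some
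path with input $v$ leads from $q$ to $F$. Let $y$ be its output. Applying (\ref{EqFun}) to
$La$ we get
$$x_{La}(q)\,y=f(u_{La}v)=g(La,R)\,t=x_{La}(q)\,k\,t,$$
so $y=kt$ by left cancellation. Applying (\ref{EqFun}) to $L$ we now get
\begin{equation}\label{EqKey}
x_L(p)\,m\,k\,t=f(u_Lav)=g(L,aR)\;r(L,av).
\end{equation}
Neither $t$ nor $f(u_Lav)$ depends on the move. By right cancellation, the element
$z=x_L(p)\,m\,k$ is therefore the same for all moves. Every $p\in L\cap aR$ is the source
of a move, so $z$ is a common multiple of $\set{x_L(p)}{p\in L\cap aR}$. Hence $g(L,aR)$
divides $z$, and the quotient is $\psi(L,a,R)$. Substitute $z=g(L,aR)\,\psi(L,a,R)$ in
(\ref{EqKey}) and cancel $g(L,aR)$ on the left.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{ThMain}]
Both $f$ and $O_{\cal B}$ map $\varepsilon$ to $e$. Let $w=a_1\dots a_n$ with $n\ge1$. The
two automata pass through the states $L_i=Ia_1\dots a_i$ and $R_i=a_{i+1}\dots a_nF$.

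If $f(w)$ is undefined, then $L_0\cap a_1R_1=I\cap wF=\emptyset$, so the first factor of
$O_{\cal B}(w)$ is undefined. Otherwise $L_0\cap R_0\neq\emptyset$, and by (\ref{EqMoves})
all the sets $L_i\cap R_i$ are non-empty. Applying Proposition~\ref{PropStep} $n$ times
gives
$$r(I,w)=\psi(L_0,a_1,R_1)\cdots\psi(L_{n-1},a_n,R_n)\;r(L_n,\varepsilon)
        =O_{\cal B}(w)\;r(L_n,\varepsilon).$$
Since $u_I=\varepsilon$ and $g(I,R_0)=e$, we have $r(I,w)=f(w)$. By (\ref{EqFun}) with
empty paths, $x_{L_n}(p)=f(u_{L_n})$ for all $p\in L_n\cap F$. Thus $g(L_n,F)=f(u_{L_n})$
and $r(L_n,\varepsilon)=e$. Hence $O_{\cal B}(w)=f(w)$.

Finally, let ${\cal M}$ be effective. The automata, witnesses, paths and moves of
Steps~1--4 are found by searching finite graphs. The proof of Lemma~\ref{LemLcm} computes
the lcm's. A quotient $m\ldiv n$ that is known to exist can be found by enumerating $M$.
More directly, as in \cite[Lemma~4]{GMS18}, take an mge $\tuple{x_0,y_0}$ of $\tuple{m,n}$.
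Then $\tuple{m\ldiv n,e}=\tuple{x_0d,y_0d}$ for some $d$, so $m\ldiv n=x_0y_0^{-1}$.\qed
\end{proof}

\section{Comparison to previous proofs}\label{SecComparison}

\subsection{Equalizer accumulation}

The closest earlier work is \cite{GMS18}, and we know of no other earlier proof of
Theorem~\ref{ThMain} in this generality. The class of monoids, the two automata and the
idea of keeping up with all parallel paths come from that paper. The bimachine, too, is
essentially the one built there. Indeed, with $\phi(p)=x_L(p)\ldiv g(L,aR)$ and
$\phi'(q)=x_{La}(q)\ldiv g(La,R)$, formula (\ref{EqPsi}) becomes
$\phi(p)\,\psi(L,a,R)=m\,\phi'(q)$, and an equation of this form defines the output
function in \cite{GMS18}. The divisibility of $z$ by $g(L,aR)$ corresponds to the last step
in the proof of their Proposition~7.

The difference lies in what must be known before that step. In \cite{GMS18} the tuple $\phi$
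is attached to the set $L\cap aR$, and it is shown to be an mge of the path outputs for
\emph{every} word leading to $L$. This takes
\begin{itemize}
\item the transfer of mge's between tuples that have a joint equalizer (Lemma~3);
\item the squared automaton with a valuation, and the fact that this valuation is most
      general for all relevant pairs of outputs (Propositions~2 and~3, Lemma~7);
\item a recursion that builds the mge of a tuple from the mge's of its consecutive pairs
      (Lemma~5, Corollaries~2 and~3).
\end{itemize}
Transducers with $\varepsilon$-transitions then call for a second squared automaton and a
second pass through the construction (Proposition~6 and Section~5.4).

Our proof uses minimality only at the witness $u_L$, where it holds by definition. The
words $u_La$ and $u_{La}$ may differ, but they can be continued by the same paths, and this
suffices for (\ref{EqKey}). Of the first item above only the right cancellation of $t$
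survives. The second has no counterpart. The third becomes a finite intersection of sets
$xM$, because the outputs $x_L(p)$ themselves are at hand.

\subsection{Canonical machines}

Dividing a common initial part out of the values of $f$ and working with the remainders is
a classical idea. It underlies Choffrut's minimization of subsequential transducers
\cite{Cho03} and the canonical bimachine of Reutenauer and Sch\"utzenberger \cite{RS91};
see also \cite{FGL19}. Our $r(L,v)$ is modelled on these remainders. In those
constructions the outputs are strings, and the divisor is the longest common prefix of a
possibly infinite set of values of $f$. The mge axioms do not provide greatest common
divisors of infinite sets, as the non-negative rationals under addition show. The divisor
$g(L,R)$ is instead an lcm of at most $|Q|$ elements. Monoids with the two properties of
Lemma~\ref{LemLcm} are known in semigroup theory as right LCM monoids, see e.g.\
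\cite{BLS14}.

\section{Conclusion}\label{SecConclusion}

The bound of $2^{|Q|}$ states for each automaton follows from the identity
$r(L,av)=\psi(L,a,vF)\,r(La,v)$, which is proved with two applications of functionality,
cancellation, and the defining property of an lcm. The gain is in the proof. We claim no
improvement in running time, since witness words can be long. The other results of
\cite{GMS18}, namely the functionality test and the lower bound for the classical
construction, are not needed for Theorem~\ref{ThMain} and are not reproved here.

\end{document}
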